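\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[T1]{fontenc}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\hop}{\operatorname{hop}}

\title{\bfseries The Bit Complexity of Shortest-Path Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A preserver of a weighted graph is a new assignment of edge weights whose
shortest paths are shortest, or approximately shortest, for the original
weights. How large must the new weights be? For graphs on $n$ vertices,
the known lower bounds are $2^{\Omega(n)}$, while linear programming gives
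the upper bound $2^{\Oh(n^2\log n)}$.

We prove that the answer is $2^{\Theta(n^2)}$. The lower bound holds for
integer weights on three-layered acyclic digraphs and for the aspect ratio
of general digraphs, in both cases \emph{however large the permitted
stretch is}. It also holds for the aspect ratio of exact preservers of
undirected graphs, and for metrics with a prescribed betweenness relation.
For graphs with $m$ edges, we determine the exponent up to a factor
$\Oh(\log(2n^2/m))$. For acyclic digraphs in which $\gamma$-approximate
paths must remain approximate, we raise the known lower bound from
$\gamma^{\Omega(\sqrt n)}$ to $\gamma^{\Omega(n^2)}$. In contrast, every
fixed stretch greater than one brings the aspect ratio of undirected graphs
down to $2^{\Oh(n)}$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The running time of many shortest-path algorithms depends on the size of
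the edge weights. Often, however, only the identity of the shortest paths
matters, and not their lengths. One may then try to replace the weights by
smaller ones that select the same paths. Bernstein, Bodwin, and
Wein~\cite{BBW} began the systematic study of this form of graph
simplification.

More formally, let $G$ be a directed or undirected graph with positive edge
weights $w$, and let $\alpha\geq 1$. A second positive weight function $w'$
is an \emph{$\alpha$-stretch preserver} if every $w'$-shortest path is at
most $\alpha$ times as long, under $w$, as a $w$-shortest path with the same
endpoints. A preserver with $\alpha=1$ is \emph{exact}. The size of $w'$ is
measured either by its \emph{aspect ratio} $\max w'/\min w'$ or, if $w'$ is
integer-valued, by its largest value. We consider the following extremal
problem.
\begin{quote}
\emph{How large must the weights of a preserver of an $n$-vertex graph be
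in the worst case?}
\end{quote}

Bernstein, Bodwin, and Wein showed that aspect ratio $2^{\Omega(n)}$ may be
necessary. For digraphs this holds with every stretch, and for undirected
graphs with stretch at most $13/12$. Directed acyclic graphs (DAGs) always
admit aspect ratio $\Oh(n)$~\cite{BBW}, but Wang and Wein~\cite{WW} recently
showed that they may need \emph{integer} weights $2^{\Omega(n)}$, again with
every stretch.

Upper bounds come from linear programming. In their kernel for distance
coverage by spanning trees, Agrawal, Fomin, Golovach, Saurabh, and
Simonov~\cite{AFGSS} use the fact that the shortest paths of a metric are
determined by its \emph{witnesses}, the triples with
$d(x,z)+d(z,y)=d(x,y)$. Recording which triples are witnesses gives a linear
system, and Hadamard's inequality gives an integer solution of size
$2^{\Oh(n^2\log n)}$.

Thus the logarithm of the answer was known to lie between $n$ and
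$n^2\log n$. We determine it.

\subparagraph{Our results.}
We begin with the lower bounds. A DAG is \emph{three-layered} if its
vertices can be split into three classes so that every arc goes from the
first class to the second or from the second to the third. In the first two
theorems, $n$ and $m$ are arbitrary integers with $n\geq 800$ and
$n\leq m\leq n^2$. All hidden constants are absolute; in particular, they do
not depend on the stretch.

\begin{restatable}{theorem}{ThmInteger}\label{thm:integer}
For every $\alpha\geq1$, there is a weighted three-layered DAG with at most
$n$ vertices and at most $m$ arcs such that every integer-valued
$\alpha$-stretch preserver has a weight of size $2^{\Omega(m)}$.
\end{restatable}

The next theorem allows real weights. Its last part concerns the two-sided
model of~\cite{BBW}: the function $w'$ is a
\emph{$(\gamma\to\alpha)$-preserver} if every $\gamma$-approximate shortest
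path for $w'$ is an $\alpha$-approximate shortest path for $w$.

\begin{restatable}{theorem}{ThmAspect}\label{thm:aspect}
For every $\alpha\geq 1$, there are the following weighted graphs, each with
at most $n$ vertices and at most $m$ edges:
\begin{itemize}
\item[(i)] a digraph whose $\alpha$-stretch preservers all have aspect ratio
$2^{\Omega(m)}$;
\item[(ii)] an undirected graph whose exact preservers all have aspect ratio
$2^{\Omega(m)}$;
\item[(iii)] a three-layered DAG whose $(\gamma\to\alpha)$-preservers all
have aspect ratio $\gamma^{\Omega(m)}$, for every $\gamma>1$.
\end{itemize}
\end{restatable}

Part (iii) improves the bound $\gamma^{\Omega(\sqrt n)}$ of~\cite{BBW} to
$\gamma^{\Omega(n^2)}$. For three-layered DAGs and $\gamma,\alpha\geq2$, it
is tight for every $m$; see Observation~\ref{obs:twosided}. The other lower
bounds are matched for dense graphs by the following theorem.

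\begin{restatable}{theorem}{ThmUpper}\label{thm:upper}
Every weighted directed or undirected graph with $n$ vertices and $m\geq1$
edges has an exact preserver with integer weights at most
$2^{\Oh(m\log(2n^2/m))}$. In particular, weights $2^{\Oh(n^2)}$ suffice.
\end{restatable}

For metrics, we remove the logarithm from the exponent in the compression
of~\cite{AFGSS} and show that the resulting bound is optimal. The lower
bound holds in the class of strictly convex metrics considered there.

\begin{restatable}{theorem}{ThmMetric}\label{thm:metric}
Every metric on $n$ points has the same witnesses as some integer-valued
metric with distances at most $2^{\binom n2}$. For every $n\geq800$, there
is a strictly convex metric on $n$ points such that every metric with the
same witnesses has aspect ratio $2^{\Omega(n^2)}$.
\end{restatable}

Finally, exactness cannot be dropped from Theorem~\ref{thm:aspect}(ii).

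\begin{restatable}{theorem}{ThmStretch}\label{thm:stretch}
For $0<\varepsilon\leq1$, every weighted undirected graph on $n\geq2$
vertices has a $(1+\varepsilon)$-stretch preserver of aspect ratio at most
$2(1+3/\varepsilon)^{n-2}$.
\end{restatable}

Table~\ref{tab:results} lists the resulting worst-case bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Graphs & Stretch & Measure & Previous lower bound & Tight bound\\
\midrule
DAGs & any & integer weights & $2^{\Omega(n)}$~\cite{WW} & $2^{\Theta(n^2)}$\\
directed & any & aspect ratio & $2^{\Omega(n)}$~\cite{BBW} & $2^{\Theta(n^2)}$\\
undirected & $1$ & aspect ratio & $2^{\Omega(n)}$~\cite{BBW} & $2^{\Theta(n^2)}$\\
undirected & fixed, in $(1,\frac{13}{12}]$ & aspect ratio & $2^{\Omega(n)}$~\cite{BBW} & $2^{\Theta(n)}$\\
\bottomrule
\end{tabular}
\caption{The worst-case size of preservers of $n$-vertex graphs.}
\label{tab:results}
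\end{table}

\subsection{Related work}

\subparagraph{Shortest-path preservers.}
The closest predecessor of our construction is that of Wang and
Wein~\cite{WW}. Their DAG has three layers, with three vertices in the
middle one. Each vertex of its last layer enforces one inequality between
two differences of weights. Exponential growth comes from prescribing the
orders of three functions, one of which is the sum of the other two. We
borrow both ideas. Their graph has $\Oh(n)$ arcs and encodes $\Oh(n)$
inequalities. Our new step is to encode $\Theta(n^2)$ inequalities, all in a
single chain, in a way that survives arbitrary stretch.

\subparagraph{Realizing path systems.}
Bodwin~\cite{Bodwin} and Cizma and Linial~\cite{CL} study which systems of
paths are the shortest paths of some weight function. Bley~\cite{Bley}
proves hardness of approximation for the problem of realizing a given system
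with small integer weights. Our results give the worst-case size of such
weights.

\subparagraph{Compressing numbers.}
Frank and Tardos~\cite{FT} replace a weight vector by a small integer vector
that preserves the signs of all short integer combinations. For threshold
functions, H{\aa}stad~\cite{Hastad} showed that the bound from Hadamard's
inequality is essentially attained, logarithm included. Klein and
Subramanian~\cite{KS} reduce approximate shortest paths to several instances
of polynomial aspect ratio by separating scales. Theorem~\ref{thm:stretch}
applies this familiar separation inside a single graph. The greedy choice of
shortcuts in the proof of Theorem~\ref{thm:upper} follows Berman,
Raskhodnikova, and Ruan~\cite{BRR}.

\subsection{Technical overview}

Our starting point is the linear system of witnesses from~\cite{AFGSS}. It
has one variable for each pair of points. We show that every one of
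$\Omega(n^2)$ variables can be made to cost a bit, and that no variable
costs more than a bit.

\subparagraph{Witnesses as inequalities.}
Regard the weights between the first two layers of a DAG as a matrix $x$.
Suppose that $k$ is the witness for the pair $(a,c)$ and $l$ is the witness
for the pair $(a',c)$. Adding the two resulting inequalities eliminates the
arcs entering $c$ and leaves
\[
x(a,l)+x(a',k)\geq x(a,k)+x(a',l).
\]
Thus a vertex $c$ of the last layer, which we call a \emph{checker}, fixes
the sign of an alternating sum over a $2\times2$ submatrix.

\subparagraph{A chain through the whole matrix.}
We group the rows in triples and the columns in pairs. A constant number of
signs force a certain alternating sum to double whenever we advance by two
pairs of columns. After the last pair, the sum is handed to the next triple
of rows. An $n\times n$ matrix therefore accommodates $\Omega(n^2)$
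doublings.

\subparagraph{Sharing checkers.}
There are only $\Oh(n)$ checkers, so each must fix $\Omega(n)$ signs. It is
then adjacent to most columns, and each pair $(a,c)$ has many competing
paths. The intended path must beat all of them by the factor $\alpha$. We
give the arcs rapidly increasing weights, so that the length of a path is
governed by its last arc in a fixed order. The triples of rows are processed
from top to bottom, and each is traversed from left to right. A checker,
however, moves \emph{to the left} from one triple to the next. When it is
needed, all its older arcs come from columns that the current rows have not
yet reached. The intended path is therefore the first one to appear.

\subparagraph{Compression.}
A witness constraint involves only three variables, so Hadamard's inequality
loses a factor of two for each variable. For sparse graphs, we add $\Oh(m)$
variables for selected shortest paths. Every distance then becomes a sum of
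$\Oh(n/\sqrt m)$ variables, and the constraints are again short.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains definitions and elementary observations.
In Section~\ref{sec:struct}, we construct the system of signs and prove that
it forces growth. In Section~\ref{sec:lower}, we realize it by shortest paths
and prove Theorems~\ref{thm:integer} and~\ref{thm:aspect}.
Section~\ref{sec:compression} contains the proofs of
Theorems~\ref{thm:metric}, \ref{thm:upper}, and~\ref{thm:stretch}. Open
problems are collected in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Graphs.}
Graphs are finite and have no loops or parallel edges; a digraph may contain
two opposite arcs. Weights are positive, and $w(P)$ denotes the total weight
of a path $P$. A path is \emph{$\alpha$-approximate} if its weight is at most
$\alpha$ times the distance between its endpoints.

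\subparagraph{Metric spaces.}
In a finite metric space, a point $z\notin\{x,y\}$ is a \emph{witness} for
$\{x,y\}$ if $d(x,z)+d(z,y)=d(x,y)$. The space is \emph{strictly convex} if
any two witnesses for a pair lie on a common shortest path between its
points~\cite{AFGSS}. This holds for the metric of a connected graph with
unique shortest paths. The aspect ratio of a metric is the ratio of its
largest distance to its smallest positive distance.

\begin{definition}[Forced paths]
A path is \emph{$\alpha$-forced} if it is the only $\alpha$-approximate path
between its endpoints.
\end{definition}

\begin{observation}\label{obs:forced}
Let $P$ be $\alpha$-forced for $w$, and let $P'\neq P$ be a path with the
same endpoints. If $w'$ is a $(\gamma\to\alpha)$-preserver with
$\gamma\geq1$, then $\gamma\,w'(P)<w'(P')$. In particular, $w'(P)<w'(P')$
for every $\alpha$-stretch preserver $w'$.
\end{observation}

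\begin{proof}
Every $\gamma$-approximate path for $w'$ between these endpoints equals $P$.
Hence $P$ is $w'$-shortest and $P'$ is not $\gamma$-approximate for $w'$. An
$\alpha$-stretch preserver is the case $\gamma=1$.
\end{proof}

\begin{observation}\label{obs:ranks}
Give the arcs of a digraph distinct positive integer ranks. Fix an integer
$\beta>3\alpha$, and give the arc of rank $r$ the weight $\beta^r$. Let $P$
be a path with at most three arcs. If every other path with the same
endpoints contains an arc of higher rank than all arcs of $P$, then $P$ is
$\alpha$-forced.
\end{observation}

\begin{proof}
If $r$ is the highest rank on $P$, then $w(P)\leq3\beta^r$. Every other path
has weight at least $\beta^{r+1}>\alpha\,w(P)$.
\end{proof}

We also use the standard determinant bound in the following form.

\begin{lemma}\label{lem:hadamard}
Consider a feasible system in variables $z_1,\dots,z_N$ whose constraints
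have the form $a\cdot z=0$ or $a\cdot z\geq1$ with $a\in\mathbb Z^N$, and
which includes $z_j\geq1$ for all $j$. There are $N$ distinct constraints,
with vectors $a_1,\dots,a_N$, and an integer solution whose entries are at
most $\prod_{i=1}^N\sqrt{\|a_i\|_2^2+1}$.
\end{lemma}

\begin{proof}
The solution set is a nonempty polyhedron containing no line, so it has a
vertex $z$. This vertex solves a nonsingular system $Az=b$ made of $N$ of the
constraints, with $b\in\{0,1\}^N$. Since $|\det A|\geq1$, the vector
$|\det A|\,z$ is also a solution. By Cramer's rule, its entries are, up to
sign, determinants of matrices obtained from $A$ by replacing one column
with $b$. They are integers, and Hadamard's inequality gives the bound.
\end{proof}

\section{Structural results}\label{sec:struct}

In this section, we construct a partially filled matrix together with a
system of inequalities on its entries. Graphs appear only in the next
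section. Fix an integer $p\geq1$ and an even integer $q\geq4$.

\subparagraph{Rows, columns, and stages.}
For $1\leq i\leq p$, \emph{block} $i$ consists of three rows
$r_{i,0},r_{i,1},r_{i,2}$; their second index is read modulo~$3$. There are
\emph{inner} columns $U_b,V_b$ for $1\leq b\leq q-1$, and \emph{link} columns
$U^*_i,V^*_i$ for $0\leq i\leq p$.

A \emph{stage} is a pair $(i,b)$ with $1\leq i\leq p$ and $0\leq b\leq q$.
It has three ordered rows and two columns:
\[
(\rho_1,\rho_2,\rho_3)=(r_{i,b},r_{i,b+1},r_{i,b+2}),
\qquad
(U,V)=\begin{cases}
(U^*_{i-1},V^*_{i-1})&\text{if }b=0,\\
(U_b,V_b)&\text{if }1\leq b\leq q-1,\\
(U^*_i,V^*_i)&\text{if }b=q.
\end{cases}
\]
The symbols $\rho_1,\rho_2,\rho_3,U,V$ always refer to the stage under
discussion. The \emph{entries} of the stage are the six pairs
\begin{equation}\label{eq:order}
(\rho_1,U),\ (\rho_3,V),\ (\rho_2,U),\ (\rho_2,V),\ (\rho_3,U),\ (\rho_1,V).
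\end{equation}
Different stages have no entry in common. We order the stages
lexicographically, and the entries of a stage as in~\eqref{eq:order}. This
is a linear order on all entries. Within a stage, the entries in column $U$
come in the order $\rho_1,\rho_2,\rho_3$, and those in column $V$ come in the
reverse order.

\begin{definition}[Comparisons]
A \emph{comparison} $(a,a';k,l)$ consists of distinct rows $a,a'$ and
distinct columns $k,l$ such that all four row--column pairs are entries and
$(a,l)$ is the last of the four. The \emph{slack} of a real function $x$ on
the entries in this comparison is
\[
x(a,l)+x(a',k)-x(a,k)-x(a',l).
\]
\end{definition}

Let $\mathcal C$ consist of the following comparisons.
\begin{itemize}
\item \emph{The initial comparison.} At stage $(1,0)$, take
$(\rho_1,\rho_3;U,V)$.
\item \emph{Step comparisons.} At each stage $(i,b)$ with $b\geq1$, for all
$1\leq j<j'\leq3$ and both columns $W$ of stage $(i,b-1)$, take
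\[
(\rho_{j'},\rho_j;W,U)\quad\text{and}\quad(\rho_j,\rho_{j'};W,V).
\]
These are twelve comparisons for each such stage.
\item \emph{Link comparisons.} At each stage $(i,0)$ with $i\geq2$, for every
row $o$ of block $i-1$, take
\[
(\rho_3,o;V,U)\quad\text{and}\quad(\rho_1,o;U,V).
\]
Here $(o,U)$ and $(o,V)$ are entries of stage $(i-1,q)$.
\end{itemize}
By~\eqref{eq:order}, each of these quadruples $(a,a';k,l)$ has $(a,l)$ as its
last entry, and this entry belongs to the stage at which the comparison is
taken.

Given $x$ and a stage, put $D(r)=x(r,U)-x(r,V)$ for the rows $r$ of the
stage. The \emph{spread} of the stage is
\[
\sigma(i,b)=D(\rho_3)-D(\rho_1).
\]
Note that $\sigma(1,0)$ is the slack of the initial comparison.

\begin{lemma}\label{lem:double}
If $x$ has nonnegative slack in every comparison of $\mathcal C$, then
\[
2(\max x-\min x)\ \geq\ \sigma(p,q)\ \geq\ 2^{pq/2}\,\sigma(1,0).
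\]
\end{lemma}

\begin{proof}
The first inequality holds because a spread is a sum of two differences of
values of $x$. The second follows from the next two claims, since $q$ is
even.

\begin{claim}\label{cl:step}
For every block $i$ and $0\leq b\leq q-2$, we have
$\sigma(i,b+2)\geq2\sigma(i,b)$.
\end{claim}

\begin{proof}
Write $\sigma_b=\sigma(i,b)$, and let $\tau_b=D(\rho_3)-D(\rho_2)$ at stage
$(i,b)$. Consider a stage $(i,b)$ with $b\geq1$, and mark the objects of
stage $(i,b-1)$ with a minus sign. Fix $j<j'$, and put
$\Delta(W)=x(\rho_{j'},W)-x(\rho_j,W)$. The step comparisons say that
\[
\Delta(U)\geq\Delta(W)\geq\Delta(V)\qquad\text{for }W\in\{U^-,V^-\}.
\]
Hence $\Delta(U)-\Delta(V)\geq|\Delta(U^-)-\Delta(V^-)|$, that is,
\[
D(\rho_{j'})-D(\rho_j)\geq|D^-(\rho_{j'})-D^-(\rho_j)|.
\]
The rows are rotated between the two stages:
$(\rho_1,\rho_2,\rho_3)=(\rho_2^-,\rho_3^-,\rho_1^-)$. Taking $(j,j')=(2,3)$
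and $(j,j')=(1,2)$, we obtain
\[
\tau_b\geq|\sigma_{b-1}|\qquad\text{and}\qquad
\sigma_b-\tau_b\geq|\tau_{b-1}|.
\]
In particular, $\sigma_b\geq|\sigma_{b-1}|+|\tau_{b-1}|$. Therefore, for
$0\leq b\leq q-2$, both $\sigma_{b+1}$ and $\tau_{b+1}$ are at least
$|\sigma_b|$, and $\sigma_{b+2}\geq2|\sigma_b|$.
\end{proof}

\begin{claim}\label{cl:link}
For $i\geq2$, we have $\sigma(i,0)\geq\sigma(i-1,q)$.
\end{claim}

\begin{proof}
The two stages have the same columns, so the same formula defines $D$ on the
rows of both. The link comparisons say that
$D(\rho_3)\geq D(o)\geq D(\rho_1)$ for each row $o$ of block $i-1$. Thus
$\sigma(i,0)\geq D(o)-D(o')$ for any two such rows $o,o'$.
\end{proof}

This proves the lemma.
\end{proof}

In the two-sided model, the comparisons hold with a multiplicative margin,
and the growth is faster.

\begin{lemma}\label{lem:margin}
Let $\gamma\geq2$. Suppose that $x$ is positive and that
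\begin{equation}\label{eq:margin}
x(a,l)+x(a',k)\geq\gamma\bigl(x(a,k)+x(a',l)\bigr)
\end{equation}
for every $(a,a';k,l)\in\mathcal C$. Then
$\max x/\min x\geq(\gamma-1)^{pq}$.
\end{lemma}

\begin{proof}
Let $M(i,b)$ be the largest value of $x$ at stage $(i,b)$. For $b\geq1$,
write $M(i,b-1)=x(a,W)$. Stage $(i,b)$ has a step comparison of the form
$(a,a';W,l)$: take $(a,\rho_1;W,U)$ if $a\neq\rho_1$, and
$(\rho_1,\rho_2;W,V)$ otherwise. It gives
$M(i,b)+M(i,b-1)\geq\gamma M(i,b-1)$.

For $i\geq2$, write $M(i-1,q)=x(o,l)$. Stage $(i,0)$ has a link comparison of
the form $(a,o;k,l)$. It gives $M(i,0)+M(i-1,q)\geq\gamma M(i-1,q)$, and so
$M(i,0)\geq M(i-1,q)$. Altogether, $M(p,q)\geq(\gamma-1)^{pq}M(1,0)$.
\end{proof}

\section{Lower bounds for preservers}\label{sec:lower}

In this section, we realize $\mathcal C$ by forced paths in a graph with
$\Oh(p+q)$ vertices.

\subsection{Acyclic digraphs}\label{sec:dag}

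Fix $\alpha\geq1$. We construct a three-layered DAG $G$ as follows.
\begin{itemize}
\item The first layer consists of the rows and the second of the columns.
Every entry $(a,k)$ is an arc from $a$ to $k$.
\item The third layer consists of the \emph{checkers}, assigned to the
comparisons as follows. Number the step comparisons of each stage from $1$ to
$12$. For $1\leq b\leq q-1$, the $\nu$th step comparison of stage $(i,b)$
has the \emph{shared} checker $c_{\nu,\,b+2i}$. Every other comparison has a
checker of its own.
\item For every $(a,a';k,l)\in\mathcal C$ with checker $c$, add the arcs
$(k,c)$ and $(l,c)$.
\end{itemize}
If two comparisons share a checker, then their stages $(i,b)$ and $(i',b')$
satisfy $b-b'=2(i'-i)\neq0$. They therefore use disjoint sets of columns,
and no arc is added twice.

We now order the arcs. Start with the order of the entries. For each
comparison $(a,a';k,l)$ with checker $c$, insert the arc $(l,c)$ and then the
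arc $(k,c)$ immediately before the entry $(a,l)$. Comparisons with the same
last entry are handled one after another. Give the arcs the ranks
$5,6,7,\dots$ in the resulting order, and define their weights as in
Observation~\ref{obs:ranks}. The first four ranks are reserved for later use.

\begin{lemma}\label{lem:realize}
For every $(a,a';k,l)\in\mathcal C$ with checker $c$, the paths $akc$ and
$a'lc$ are $\alpha$-forced in $G$.
\end{lemma}

\begin{proof}
We verify the condition of Observation~\ref{obs:ranks}. The five arcs other
than $(a,l)$ among those joining $a,a'$ to $k,l$ and $k,l$ to $c$ all precede
$(a,l)$. Thus the path $alc$ has an arc later than both arcs of $akc$. Also,
$(a',l)$ and $(l,c)$ precede $(k,c)$. Thus the path $a'kc$ has an arc later
than both arcs of $a'lc$.

It remains to consider a path from $a$ or $a'$ to $c$ through a column
$z\notin\{k,l\}$. It suffices to find an arc on it that is later than
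$(a,l)$. Since $c$ has more than two incoming arcs, it is shared. So our
comparison is a step comparison at a stage $(i,b)$, the rows $a,a'$ belong to
block $i$, and the arc $(z,c)$ was added for a comparison at a stage
$(i',b')$ with
\[
i'\neq i,\qquad b'+2i'=b+2i,\qquad 1\leq b'\leq q-1.
\]

Suppose that $i'>i$. The arc $(z,c)$ was inserted immediately before an entry
of stage $(i',b')$. Hence it is later than every entry of block $i$,
including $(a,l)$.

Suppose that $i'<i$. Then $b'\geq b+2$. The column $z$ belongs to stage
$(i',b'-1)$ or $(i',b')$, so it is an inner column with index at least $b+1$.
The first arc of the path is then an entry of a stage $(i,b'')$ with $b''>b$.
Again it is later than $(a,l)$.
\end{proof}

Let $w'$ be a weight function for which $akc$ is no longer than $alc$ and
$a'lc$ is no longer than $a'kc$. The arcs entering $c$ cancel in the sum of
these two inequalities. Indeed, the slack of $w'$ in the comparison equals
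\begin{equation}\label{eq:slack}
\bigl(w'(alc)-w'(akc)\bigr)+\bigl(w'(a'kc)-w'(a'lc)\bigr).
\end{equation}

\subparagraph{Choice of parameters.}
There are $3p$ rows and $2p+2q$ columns. There are at most $12(q+2p)$ shared
checkers and at most $18p$ other checkers. There are $6p(q+1)$ entries and at
most $12pq+6p$ comparisons. Even after we add two vertices and four arcs
below, the graph has at most $50(p+q)$ vertices and at most $41pq$ arcs.
Given $n\geq800$ and $n\leq m\leq n^2$, we take
\[
p=\Bigl\lceil\frac{m}{200n}\Bigr\rceil,\qquad
q=2\Bigl\lfloor\frac{n}{400}\Bigr\rfloor.
\]
Then $q\geq4$, $50(p+q)\leq n$, $41pq\leq m$, and $pq=\Omega(m)$.

\ThmInteger*

\begin{proof}
Let $w'$ be an integer-valued $\alpha$-stretch preserver of $G$. By
Lemma~\ref{lem:realize} and Observation~\ref{obs:forced}, both terms
in~\eqref{eq:slack} are positive integers. Thus every comparison has slack at
least $2$; in particular, $\sigma(1,0)\geq2$. By Lemma~\ref{lem:double},
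$\max w'\geq2^{pq/2}$.
\end{proof}

Integrality was used only to make each term in~\eqref{eq:slack} at least one.
The bound therefore also holds for the real-valued gap-1 preservers
of~\cite{WW}.

\subsection{Aspect ratio}\label{sec:aspect}

To deal with real weights, we make the initial spread dominate the weight of
an edge.

\ThmAspect*

\begin{proof}
In parts (i) and (ii), the symbols $\rho_1,\rho_3,U,V$ refer to stage
$(1,0)$.

\medskip\noindent\emph{Part (i).}
Obtain $G^+$ from $G$ by adding two vertices $u,v$ and the arcs $(u,v)$,
$(v,u)$, $(U,u)$, $(V,v)$, with ranks $1,2,3,4$, respectively. No old vertex
is reachable from $u$ or $v$, so Lemma~\ref{lem:realize} still holds.

The only paths from $\rho_1$ to $v$ are $\rho_1Uuv$ and $\rho_1Vv$. The only
paths from $\rho_3$ to $u$ are $\rho_3Vvu$ and $\rho_3Uu$.
By~\eqref{eq:order} and Observation~\ref{obs:ranks}, the first path of each
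pair is $\alpha$-forced. Hence every $\alpha$-stretch preserver $w'$
satisfies
\begin{align*}
w'(\rho_1,U)+w'(U,u)+w'(u,v)&\leq w'(\rho_1,V)+w'(V,v),\\
w'(\rho_3,V)+w'(V,v)+w'(v,u)&\leq w'(\rho_3,U)+w'(U,u).
\end{align*}
Adding these inequalities gives
\begin{equation}\label{eq:seed}
\sigma(1,0)\geq w'(u,v)+w'(v,u)\geq2\min w'.
\end{equation}
By~\eqref{eq:slack}, all slacks are nonnegative. Lemma~\ref{lem:double} now
gives $\max w'/\min w'\geq2^{pq/2}$.

\medskip\noindent\emph{Part (ii).}
Construct $G^+$ with $\alpha=1$ and forget the directions. Keep a single edge
$uv$, of rank $1$. Let $R$ be the highest rank, and add $\beta^{R+1}$ to the
weight of every edge except $uv$. Call these edges \emph{heavy}, and denote
the resulting connected undirected graph by $G^\circ$.

The added amount exceeds the sum of all the old weights. A path from a row to
a vertex that is a checker, $u$, or $v$ has at least two heavy edges. It has
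exactly two if and only if it corresponds to a directed path of $G^+$. It
follows that all the forced paths used in part (i) are unique shortest paths
of $G^\circ$. The argument of part (i) applies to exact preservers of
$G^\circ$, with $w'(u,v)=w'(v,u)$.

\medskip\noindent\emph{Part (iii).}
Let $w'$ be a $(\gamma\to\alpha)$-preserver of $G$. For each comparison,
Lemma~\ref{lem:realize} and Observation~\ref{obs:forced} give
\[
\gamma\,w'(akc)<w'(alc)\qquad\text{and}\qquad\gamma\,w'(a'lc)<w'(a'kc).
\]
Their sum implies~\eqref{eq:margin} for $x=w'$. If $\gamma\geq3$, then by
Lemma~\ref{lem:margin} the aspect ratio is at least
$(\gamma-1)^{pq}\geq\gamma^{pq/2}$.

Now let $1<\gamma\leq3$. By~\eqref{eq:margin}, every slack is at least
$2(\gamma-1)\min w'$. By Lemma~\ref{lem:double}, the aspect ratio is at least
$1+(\gamma-1)2^{pq/2}$. Put $N=pq/4\geq1$. The function
$\gamma\mapsto\gamma^N$ is convex on $[1,3]$, so
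\[
\gamma^N\leq1+(\gamma-1)\frac{3^N-1}{2}\leq1+(\gamma-1)2^{pq/2}.
\]
In both cases, the aspect ratio is at least
$\gamma^{pq/4}=\gamma^{\Omega(m)}$.
\end{proof}

\begin{observation}\label{obs:twosided}
For $\gamma\geq1$, every weighted three-layered DAG with $m$ arcs has a
$(\gamma\to2)$-preserver of aspect ratio at most $(3\gamma)^m$.
\end{observation}

\begin{proof}
Rank the arcs by nondecreasing weight, and give the arc of rank $r$ the new
weight $(3\gamma)^r$. Paths have at most two arcs. Hence a
$\gamma$-approximate path for the new weights minimizes the highest rank
among all paths with its endpoints. Its original weight is then at most twice
that of any such path.
\end{proof}

\section{Compression}\label{sec:compression}

In this section, we prove the upper bounds. We treat metrics first, then
exact preservers, and then approximate preservers of undirected graphs.

\subsection{Metrics}

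\ThmMetric*

\begin{proof}
For the upper bound, we use the system from~\cite{AFGSS}. Introduce a
variable $z_{xy}\geq1$ for each unordered pair of distinct points. For each
pair $\{x,y\}$ and each third point $t$, require $z_{xt}+z_{ty}-z_{xy}=0$ if
$t$ is a witness for $\{x,y\}$, and $z_{xt}+z_{ty}-z_{xy}\geq1$ otherwise. A
large multiple of the given metric is a solution, and every solution is a
metric with the same witnesses. Each constraint vector has squared norm at
most $3$. By Lemma~\ref{lem:hadamard}, there is an integer solution bounded
by $2^{\binom n2}$.

For the lower bound, take the graph $G^\circ$ from the proof of
Theorem~\ref{thm:aspect}(ii) with $m=n^2$. The weight of a set of its edges
determines the set, as one sees by writing it in base $\beta$. Thus shortest
paths are unique. Attach pendant vertices until there are exactly $n$
vertices. The shortest-path metric $d$ of this graph is strictly convex.

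Let $d'$ have the same witnesses as $d$, and put $w'(xy)=d'(x,y)$ for every
edge $xy$. For a $d$-shortest path $x_0\dots x_s$, each $x_j$ with $0<j<s$ is
a witness for $\{x_0,x_{j+1}\}$. Hence the $w'$-weight of the path is
$d'(x_0,x_s)$. By the triangle inequality, the path is $w'$-shortest. The
proof of Theorem~\ref{thm:aspect}(ii) used only that the forced paths are
$w'$-shortest, with ties allowed: this gives nonnegative slacks
and~\eqref{eq:seed}. Therefore $d'$ has aspect ratio at least
$2^{pq/2}=2^{\Omega(n^2)}$.
\end{proof}

The kernel of~\cite{AFGSS} has $\Oh(k^2)$ points, so the first part reduces
its size from $\Oh(k^8\log k)$ to $\Oh(k^8)$ bits.

\subsection{Exact preservers}

\ThmUpper*

\begin{proof}
After a sufficiently small generic perturbation of the weights, shortest
paths are unique and each of them is shortest for the original weights. Let
$P(s,t)$ be the shortest path from $s$ to $t$, when it exists. Every subpath
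of such a path is again of this form. We find integer weights for which the
paths $P(s,t)$ are the unique shortest paths.

We select some of these paths as \emph{shortcuts}. Let $\hop(s,t)$ be the
least number of edges and shortcuts whose concatenation is $P(s,t)$. Put
$h=\max\{12,\lceil n/\sqrt m\rceil\}$.

\begin{claim}\label{cl:hop}
Shortcuts can be selected in phases indexed by numbers $H=2^jh$, $j\geq0$, so
that in the end $\hop(s,t)\leq h$ for all $s,t$. Phase $H$ selects at most
$72n^2/H^2$ shortcuts. Each of them is a concatenation of at most $2H$ edges
and previously selected shortcuts.
\end{claim}

\begin{proof}
Start with the least $H$ of this form with $H\geq n$, and halve $H$ after
each phase. We maintain that all hop numbers are at most $2H$ at the start of
phase $H$ and at most $H$ at its end.

While some pair has $\hop(s,t)=k>H$, take an optimal concatenation with
breakpoints $s=v_0,\dots,v_k=t$. By optimality, $\hop(v_i,v_j)=j-i$ for
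$i<j$. Put $r=\lfloor k/3\rfloor$ and select $P(v_r,v_{k-r})$. For each of the
at least $k^2/9$ pairs $(v_i,v_j)$ with $i\leq r$ and $j\geq k-r$, the hop
number drops by at least $k/3-1\geq k/4$. The sum of all hop numbers is at
most $2Hn^2$ at the start of the phase and drops by at least $H^3/36$ with
each selection. This proves the claim.
\end{proof}

Introduce a variable for every edge and every shortcut. There are at most
$m+96n^2/h^2\leq97m$ variables. For each path $P(s,t)$, fix a concatenation
of at most $h$ pieces, and let $\ell(s,t)$ be the sum of their variables; put
$\ell(s,s)=0$. Impose the following constraints.
\begin{itemize}
\item Every variable is at least $1$.
\item The variable of a shortcut equals the sum of the variables in the
concatenation given by Claim~\ref{cl:hop}.
\item For every $s$ and every edge $uv$ with $u$ reachable from $s$, require
\[
\ell(s,u)+z_{uv}-\ell(s,v)\geq1,
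\]
unless $P(s,v)$ is $P(s,u)$ followed by $uv$. In an undirected graph, both
orientations of the edge are considered.
\end{itemize}
A large multiple of the perturbed weights, extended additively to the
shortcuts, is a solution. Conversely, in any solution the equations make
$\ell(s,t)$ the weight of $P(s,t)$. Summing the inequalities along a path
from $s$ to $t$ shows that every path other than $P(s,t)$ is strictly longer.
Thus the edge variables form an exact preserver.

The vector of an inequality has $\ell_1$-norm at most $2h+1$. The vector of
an equation from phase $H$ has $\ell_1$-norm at most $2H+1$. By
Lemma~\ref{lem:hadamard}, there is an integer solution whose entries have
logarithm at most
\[
97m\log(2h+2)+\sum_{j\geq0}\frac{72n^2}{4^jh^2}\log(2^{j+1}h+2)
=\Oh(m\log h)=\Oh\Bigl(m\log\frac{2n^2}{m}\Bigr).
\]
Since $m\leq n^2$, the last expression is $\Oh(n^2)$.
\end{proof}

\subsection{Undirected graphs with stretch}

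\ThmStretch*

\begin{proof}
We may assume that the graph is connected, since components can be treated
and scaled separately. Put $\delta=\varepsilon/3$. Let
$w_1\leq\dots\leq w_{n-1}$ be the weights of a minimum spanning tree, and let
$S_i=w_1+\dots+w_i$. Call $i\in\{1,\dots,n-2\}$ a \emph{break} if
$S_i<\delta w_{i+1}$. Let $i_1<\dots<i_r$ be the breaks, and put $i_0=0$ and
$i_{r+1}=n-1$. For $0\leq j\leq r$, \emph{band} $j$ consists of the edges
with weight in $[w_{i_j+1},S_{i_{j+1}}]$.

The ends of any edge are joined by a tree path whose edges are no heavier
than that edge. Hence an edge outside all bands is longer than the tree path
between its ends, and it lies on no shortest path.

We multiply the weights in band $j$ by a factor $\lambda_j$. Denote the new
weights of the tree edges by $w'_i$ and their partial sums by $S'_i$. Set
$\lambda_0=1$, and for $j\geq1$ choose $\lambda_j$ so that
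\[
\delta\lambda_jw_{i_j+1}=S'_{i_j}.
\]
Edges outside all bands receive the weight $2S'_{n-1}$.

By the definition of a break, $S'_i\geq\lambda_jS_i$ for
$i_j\leq i\leq i_{j+1}$. Consequently, $w'_{i+1}\leq S'_i/\delta$ for every
$i\geq1$, and $S'_{n-1}\leq(1+1/\delta)^{n-2}w'_1$. All new weights lie
between $w'_1$ and $2S'_{n-1}$. This gives the bound on the aspect ratio.

It remains to bound the stretch. A \emph{$j$-cluster} is a component of the
spanning forest formed by the first $i_j$ tree edges. An edge of a band below
$j$ has both ends in one $j$-cluster. For both $w$ and $w'$, a shortest path
between two vertices of a $j$-cluster uses only bands below $j$, because the
tree path is lighter than any edge of a higher band. In particular, every
shortest path meets each $j$-cluster in a single subpath, if at all.

Let $s,t$ lie in one $(j+1)$-cluster but in different $j$-clusters. Let $P$
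be a $w'$-shortest path and $P^*$ a $w$-shortest path between them. We show by
induction on $j$ that $w(P)\leq(1+\varepsilon)w(P^*)$. For $j=0$, both paths
use only band $0$, where $w'=w$. Let $j\geq1$ and put $\mu=w_{i_j+1}$, so
that $w(P^*)\geq\mu$. Let $T$ and $T^*$ be the total $w$-weights of the edges
of $P$ and $P^*$, respectively, that join different $j$-clusters. All these
edges belong to band $j$.

Replace the subpaths of $P^*$ inside $j$-clusters by tree paths. The result
has $w'$-weight at most $\lambda_jT^*+S'_{i_j}=\lambda_j(T^*+\delta\mu)$.
Since $P$ is $w'$-shortest, $T\leq T^*+\delta\mu$. By induction, the subpaths
of $P$ inside $j$-clusters have stretch at most $2$, so their total
$w$-weight is at most $2S_{i_j}\leq2\delta\mu$. Therefore
\[
w(P)\leq T^*+3\delta\mu\leq(1+\varepsilon)\,w(P^*).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that reproducing the shortest paths of an $n$-vertex graph
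takes weights of $\Theta(n^2)$ bits in the worst case. In digraphs, no amount
of stretch reduces this number. In undirected graphs, any fixed stretch
greater than one reduces the logarithm of the aspect ratio to $\Oh(n)$.

For sparse graphs, our bounds differ by the factor $\log(2n^2/m)$ in the
exponent, and we do not know which is correct. Are there graphs with $\Oh(n)$
edges whose exact preservers need weights $2^{\Omega(n\log n)}$? Such graphs
would be an analogue of H{\aa}stad's threshold functions~\cite{Hastad}.

A second question concerns the transition in undirected graphs. For stretch
$1+\varepsilon$, Theorems~\ref{thm:upper} and~\ref{thm:stretch} bound the
logarithm of the aspect ratio by $\Oh(\min\{n^2,\,n\log(2/\varepsilon)\})$.
Is this tight when $\varepsilon$ tends to zero with $n$?

\subparagraph*{AI statement.}
This manuscript, including its proofs, was written by an AI system.

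\end{document}
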